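\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\on}{\mathbin{\upharpoonright}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\otp}{otp}

\title[Small sets of maps and morasses]{Forcing with small sets of maps, and gap-one simplified morasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Morgan's theorem that a $(\kappa^+,1)$-simplified morass with the $\kappa^{++}$-antichain property can be added by a $\kappa^+$-proper, $\lambda$-cc forcing which has small working parts and makes $\lambda$ into $\kappa^{++}$. Our conditions are small sets of maps, ordered by reverse inclusion, and the morass is the union of the generic filter. The theorem was stated for regular $\lambda>2^\kappa$, but its proof tacitly assumes that $\mu^\kappa<\lambda$ for all $\mu<\lambda$. We show that this assumption is necessary, so our proof covers every case in which the theorem is true.
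\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

An object of height $\kappa^+$ can often be forced in two quite different ways. One can use its initial segments as conditions, and rely on closure to preserve $\kappa^+$. Or one can use much smaller pieces, with gaps which stronger conditions fill. In the second case something must stop the gaps from being filled so freely that $\kappa^+$ is collapsed. The usual device is to accompany the piece, or \emph{working part}, by elementary submodels as \emph{side conditions}.

For $(\kappa^+,1)$-simplified morasses the first way goes back to Velleman \cite{Velleman}. Morgan \cite{Morgan}, answering a question which he attributes to Shelah and Velleman, showed that the second is also available, with working parts of size less than $\kappa$. His forcing is modelled on those of Mitchell \cite{Mitchell1,Mitchell2}. A condition consists of a small segment of a morass, a map from its last level into a regular cardinal $\lambda$, and a collection of models. The models are tied to the segment and to one another by requirements which have to be checked at each amalgamation. Lower bounds, and the generic morass itself, come from direct limit constructions.

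For $\kappa=\omega$ there are further forcings, due to Miyamoto. In \cite{Miyamoto1} a condition is a finite symmetric system of models (see \cite{Todorcevic,AM}) together with a finite part of a rank function. The generic object is a matrix of models, from which a morass is then extracted. A construction using fast functions appears in \cite{Miyamoto2}, and in \cite{Miyamoto3} these are removed in favour of partially frozen conditions.

\medskip

Here we prove Morgan's theorem by building the side conditions into the levels of the morass. A level is an ordinal together with a list of at most $\kappa$ maps which are allowed to enter it, and the lists are closed under composition. A model gives a level whose list records the maps belonging to the model. A splitting step gives a level whose list leaves no room to insert anything just below it.

A condition is then simply a small set of allowed maps satisfying the morass axioms, in a form preserved by directed unions. So the order is reverse inclusion, lower bounds are unions, and the morass is the union of the generic filter. Properness and the chain condition both come from one operation, that of stacking one set of maps on another. As composites of allowed maps are allowed, there are no side conditions to check.

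Several ingredients are borrowed. It was Morgan's idea to force with small morass segments, and to prove properness by replacing the part of a condition which lies below a model. Strong genericity is Mitchell's. The amalgamation used for the chain condition is Velleman's, and its use for the antichain property comes from \cite{SVV}. Our axiom (S3) is the counterpart for maps of the dichotomy found in the presentation of morasses as families of sets (see \cite{Koszmider}), and our forks may be compared with the freezing in \cite{Miyamoto3}.

\medskip

The hypotheses need some comment. The main theorem of \cite{Morgan} is stated for every regular $\lambda>2^\kappa$. However, the proof of the chain condition there takes an elementary submodel of size less than $\lambda$ which is closed under $\kappa$-sequences, and this requires
\begin{equation}\tag{$*$}
\mu^\kappa<\lambda\quad\text{for all }\mu<\lambda .
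\end{equation}
We show in Proposition \ref{necessary} that the conclusion of the theorem implies $(*)$. Thus the statement is false when, for example, $\lambda=\mu^+$ for some $\mu>2^\kappa$ of countable cofinality, and in proving it under $(*)$ we prove it for all $\kappa$ and $\lambda$ for which it holds.

Similarly, the proof of properness in \cite{Morgan} takes a model of size $\kappa$ closed under sequences of length less than $\kappa$, and so assumes $\kappa^{<\kappa}=\kappa$. We let conditions have size less than a parameter $\nu$. The choice $\nu=\kappa=\kappa^{<\kappa}$ is Morgan's setting, while $\nu=\omega$ works for every $\kappa$. (These comments concern the preprint of 2014. We have not compared it with the later journal version.)

\medskip

We now fix notation and recall what is to be added.

\begin{notation}
Throughout, $\kappa$ is an infinite cardinal and $\lambda>2^\kappa$ is regular. From Section \ref{forcing} onwards we assume $(*)$. The symbol $\kappa^+$ always has its ground model meaning. A \emph{map} is a strictly increasing function from one ordinal to another. For sets of maps, $F\circ F'=\{f\circ f' : f\in F,\ f'\in F'\}$.
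\end{notation}

\begin{definition}
A pair $\{\id,h\}$ of maps from $\theta$ to $\theta'$ is an \emph{amalgamation pair} if, for some $\sigma<\theta$, we have $h\on\sigma=\id$ and $h(\sigma+\xi)=\theta+\xi$ whenever $\sigma+\xi<\theta$.
\end{definition}

\begin{definition}[\cite{Velleman}, in the form used in \cite{Morgan}]
A \emph{$(\kappa^+,1)$-simplified morass} consists of ordinals $\theta_\alpha$ and sets $\F_{\alpha\beta}$ of maps from $\theta_\alpha$ to $\theta_\beta$, for $\alpha\le\beta\le\kappa^+$, such that:
\begin{itemize}
\item[(M1)] the $\theta_\alpha$ increase, $\F_{\alpha\alpha}=\{\id\}$, and $\theta_\beta,|\F_{\alpha\beta}|<\kappa^+$ for $\beta<\kappa^+$;
\item[(M2)] $\F_{\alpha\gamma}=\F_{\beta\gamma}\circ\F_{\alpha\beta}$ for $\alpha\le\beta\le\gamma$;
\item[(M3)] each $\F_{\alpha,\alpha+1}$ is a singleton or an amalgamation pair;
\item[(M4)] if $\varepsilon$ is a limit, $\alpha,\beta<\varepsilon$, $f\in\F_{\alpha\varepsilon}$ and $g\in\F_{\beta\varepsilon}$, then there are $\gamma\in[\max(\alpha,\beta),\varepsilon)$ and $h\in\F_{\gamma\varepsilon}$ with $f\in\{h\}\circ\F_{\alpha\gamma}$ and $g\in\{h\}\circ\F_{\beta\gamma}$;
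\item[(M5)] the ranges of the maps in $\bigcup_{\alpha<\kappa^+}\F_{\alpha\kappa^+}$ cover $\theta_{\kappa^+}$;
\item[(M6)] $\theta_{\kappa^+}=\kappa^{++}$.
\end{itemize}
\end{definition}

Section \ref{background} reviews properness and shows that $(*)$ is needed. The forcing is defined in Section \ref{forcing}. Sections \ref{proper}, \ref{chain} and \ref{closure} deal with the preservation of $\kappa^+$, of large cardinals and of small ones. Section \ref{morass} identifies the morass, and the results are stated in full in Section \ref{summary}. Only textbook facts about forcing are assumed.

\section{Background on properness and $\kappa$-models.}\label{background}

Let $\chi$ be a sufficiently large regular cardinal.

\begin{definition}
A \emph{$\kappa$-model} is an $N\prec H_\chi$ such that $|N|=\kappa$ and $\kappa\cup\{\kappa,\lambda\}\subseteq N$.
\end{definition}

If $x\in N$ and $|x|\le\kappa$ then $x\subseteq N$. If $\nu\le\kappa$ is regular and $\kappa^{<\nu}=\kappa$, then every element of $H_\chi$ belongs to a $\kappa$-model closed under sequences of length less than $\nu$, obtained as the union of a chain of length $\nu$.

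\begin{definition}
Let $\Qbb\in N$ be a forcing. A condition $p^*$ is \emph{$(N,\Qbb)$-generic} if, for each dense $D\in N$, every $q\le p^*$ is compatible with a member of $D\cap N$. It is \emph{strongly} $(N,\Qbb)$-generic if for every $q\le p^*$ there is some $u\in\Qbb\cap N$ all of whose extensions in $N$ are compatible with $q$. We call $\Qbb$ \emph{$\kappa^+$-proper} if for all $p\in\Qbb$ and $x\in H_\chi$ there are a $\kappa$-model $N$ containing $\Qbb,p,x$ and an $(N,\Qbb)$-generic $p^*\le p$.
\end{definition}

Strongly generic conditions are generic, since by elementarity $u$ has an extension in $D\cap N$. The next lemma is standard.

\begin{lemma}\label{cover}
If $\Qbb$ is $\kappa^+$-proper, then the range of any function from $\kappa$ to the ordinals in the extension is contained in a ground model set of size $\kappa$. In particular, $\kappa^+$ remains a regular cardinal.
\end{lemma}

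\begin{proof}
Given $p$ and a name $\dot f$, take $N$ and $p^*$ as above with $\dot f\in N$. For $\alpha<\kappa$ the set of conditions deciding $\dot f(\alpha)$ is dense and is in $N$, and its members in $N$ decide values in $N$. So $p^*$ forces $\rge(\dot f)\subseteq N$.
\end{proof}

The following observation plays no part in the construction.

\begin{proposition}\label{necessary}
If some $\kappa^+$-proper, $\lambda$-cc forcing collapses all cardinals strictly between $\kappa^+$ and $\lambda$, then $(*)$ holds.
\end{proposition}

\begin{proof}
It is enough to consider $\kappa\le\mu<\lambda$. In the extension, $\mu$ is the union of a $\subseteq$-increasing sequence $\langle x_\alpha:\alpha<\kappa^+\rangle$ of sets of size at most $\kappa$. By Lemma \ref{cover} each $x_\alpha$ is contained in a ground model member of $[\mu]^{\le\kappa}$. For each $\alpha$ choose a maximal antichain of conditions deciding such a cover. By the chain condition and the regularity of $\lambda$, the set $Y\in V$ of all the covers so decided has size less than $\lambda$.

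As $\kappa^+$ remains regular, every $z\in[\mu]^{\le\kappa}\cap V$ is contained in some $x_\alpha$, and hence in a member of $Y$. Therefore, in $V$, $\mu^\kappa\le|Y|\cdot2^\kappa<\lambda$.
\end{proof}

\section{Definition of the forcing.}\label{forcing}

We first say which maps are allowed.

\begin{definition}
We define the \emph{lower levels} by recursion on their \emph{width} $\theta$, where $0<\theta<\kappa^+$. A lower level of width $\theta$ is a pair $a=(\theta_a,A_a)$ such that $\theta_a=\theta$ and
\begin{itemize}
\item $A_a$ is a set of at most $\kappa$ pairs $(b,f)$, where $b$ is a lower level with $\theta_b<\theta_a$ and $f:\theta_b\to\theta_a$ is a map;
\item if $(b,f)\in A_a$ and $(c,g)\in A_b$, then $(c,f\circ g)\in A_a$.
\end{itemize}
There is one more level, $\top=(\lambda,A_\top)$, of width $\lambda$. Here $A_\top$ consists of all pairs $(b,f)$ with $b$ a lower level and $f:\theta_b\to\lambda$ a map.

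An \emph{arrow} $f:b\to a$, with \emph{source} $b$ and \emph{target} $a$, is a triple $(b,f,a)$ such that $(b,f)\in A_a$.
\end{definition}

We denote an arrow by its map. Arrows strictly increase width, and the composite of two arrows is an arrow. By induction on width, lower levels and the arrows between them belong to $H_{\kappa^+}$.

\begin{definition}
A lower level $c$ is a \emph{fork over} $b$ if the arrows from $b$ to $c$ form an amalgamation pair, and every other arrow into $c$ has a source of width less than $\theta_b$. The two arrows from $b$ to $c$ are the \emph{prongs} of $c$.
\end{definition}

For a set $p$ of arrows, let $L(p)$ be the set of their sources and targets, and let $p(a,b)$ be the set of arrows in $p$ from $a$ to $b$. Write $f\preceq_p h$ if $f=h$ or $f=h\circ g$ for some $g\in p$. Say that $p$ is \emph{directed at} $c$ if any two arrows of $p$ into $c$ have a common $\preceq_p$-upper bound in $p$.

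\begin{definition}
A \emph{system} is a nonempty set $p$ of arrows with the following properties.
\begin{itemize}
\item[(S1)] Any two distinct members of $L(p)$ are joined by an arrow of $p$. Thus $L(p)$ is well ordered by width, and we write $<$ for this order.
\item[(S2)] $p(a,c)=p(b,c)\circ p(a,b)$ whenever $a<b<c$ in $L(p)$.
\item[(S3)] For each $c\in L(p)$, either $p$ is directed at $c$, or $c$ is a fork with both prongs in $p$.
\end{itemize}
\end{definition}

By (S2), a system is closed under composition, so $\preceq_p$ is transitive. By (S1), if $p$ contains the prongs of a fork $c$ over $b$, then $b$ is the immediate predecessor of $c$ in $L(p)$. A single arrow forms a system, and so do the two prongs of a fork.

\begin{definition}
Fix an infinite regular cardinal $\nu\le\kappa^+$. The forcing $\Pbb=\Pbb_\nu$ consists of the systems $p$ with $|p|<\nu$ and $\top\in L(p)$. The order is given by $q\le p$ if and only if $q\supseteq p$.
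\end{definition}

If $s$ is a system with greatest level $a$, and $t$ is a system with least level $a$, we \emph{stack} them by setting
\[
s*t=s\cup t\cup\{f\circ g : g\in s\text{ has target }a,\ f\in t\text{ has source }a\}.
\]

\begin{lemma}\label{stack}
\textup{(a)} For $s$ and $t$ as above, $s*t$ is a system.

\textup{(b)} Let $q$ be a system and let $a\in L(q)$ be neither least nor greatest. Let $q_{\le a}$ consist of the arrows of $q$ with target $\le a$, and $q_{\ge a}$ of those with source $\ge a$. Then these are systems, and $q=q_{\le a}*q_{\ge a}$.
\end{lemma}

\begin{proof}
(a) Let $r=s*t$. Then $r(b,c)$ is $s(b,c)$ if $c\le a$, is $t(b,c)$ if $a\le b$, and is $t(a,c)\circ s(b,a)$ if $b<a<c$. This gives (S1). It also gives (S2) for $b<c<d$, except when $b<a<d$ and $c\ne a$. In that case $r(b,d)$ and $r(c,d)\circ r(b,c)$ both equal
\[
t(a,d)\circ s(c,a)\circ s(b,c)\quad\text{or}\quad t(c,d)\circ t(a,c)\circ s(b,a),
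\]
according as $c<a$ or $a<c$.

At levels $c\le a$, (S3) is inherited from $s$. If $c>a$, every arrow of $r$ into $c$ is $\preceq_r$ an arrow of $t$. So $r$ is directed at $c$ if $t$ is, and otherwise $c$ is a fork with both prongs in $t\subseteq r$.

(b) The equation is (S2), and the only axiom not plainly inherited is (S3) for $q_{\ge a}$ at a level $c>a$. If $q$ contains the prongs of $c$, their source is the immediate predecessor of $c$, which is $\ge a$. If $f\in q_{\ge a}$ and $f=h\circ g$ with $g,h\in q$, then $g,h\in q_{\ge a}$. So directedness at $c$ is inherited too.
\end{proof}

\section{Preservation of $\kappa^+$.}\label{proper}

Each $\kappa$-model $N$ determines a level. Note that $\top,\Pbb\in N$. Also, if $b\in N$ is a lower level, then $\theta_b+1$ and $A_b$ are subsets of $N$, so every arrow into $b$ is in $N$.

\begin{lemma}\label{level}
Let $N$ be a $\kappa$-model. There are a lower level $a_N$, which is not a fork, and an arrow $e_N:a_N\to\top$ with range $N\cap\lambda$, such that $g\mapsto e_N\circ g$ is a bijection from the set of arrows into $a_N$ onto the set of those arrows into $\top$ which belong to $N$.
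\end{lemma}

\begin{proof}
Let $e_N:\theta\to N\cap\lambda$ be the increasing enumeration. If $(b,f)\in A_\top\cap N$, then $\theta_b<\theta$ and $\rge(f)\subseteq N$, and $f\circ g\in N$ for every arrow $g$ into $b$. Hence
\[
a_N=\bigl(\theta,\ \{(b,e_N^{-1}\circ f):(b,f)\in A_\top\cap N\}\bigr)
\]
is a lower level, and we have the stated bijection. The widths of the sources of arrows into $a_N$ are the nonzero members of $N\cap\kappa^+$. There is no greatest of these, so $a_N$ is not a fork.
\end{proof}

For a condition $p\subseteq N$, let $\bar p$ be the result of replacing each arrow $e_N\circ g$ of $p$ into $\top$ by the arrow $g$ into $a_N$.

\begin{lemma}\label{copy}
The operation $p\mapsto\bar p$ is an inclusion-preserving bijection from the conditions contained in $N$ onto the systems of size less than $\nu$ with greatest level $a_N$. Moreover, $\bar p*\{e_N\}$ is a condition extending $p$.
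\end{lemma}

\begin{proof}
The replacement renames the greatest level, is one-to-one on arrows, and respects composition. As neither $\top$ nor $a_N$ is a fork, both it and its inverse preserve (S1)--(S3).

To see that it is onto, let $s$ be a system of size less than $\nu$ with greatest level $a_N$. Each other level $b$ of $s$ is the source of an arrow $g$ into $a_N$. Then $e_N\circ g\in N$, so $b\in N$ and all arrows into $b$ are in $N$. Thus the inverse replacement turns $s$ into a condition contained in $N$. The last assertion follows from Lemma \ref{stack} and the definition of $*$.
\end{proof}

The lemma applies to every $p\in\Pbb\cap N$, since $|p|\le\kappa$.

\begin{proposition}\label{isproper}
If $\nu\le\kappa$ and $\kappa^{<\nu}=\kappa$, then $\Pbb$ is $\kappa^+$-proper. Indeed, if $N$ is any $\kappa$-model closed under sequences of length less than $\nu$ and $p\in\Pbb\cap N$, then $\bar p*\{e_N\}$ is strongly $(N,\Pbb)$-generic.
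\end{proposition}

\begin{proof}
Let $a=a_N$ and $q\le\bar p*\{e_N\}$. By Lemmas \ref{stack} and \ref{copy}, $q_{\le a}=\bar u$ for some condition $u\subseteq N$, and $u\in N$ by the closure of $N$. Given $v\le u$ in $N$, consider the condition $\bar v*q_{\ge a}$. It contains $\bar u*q_{\ge a}=q$, and it contains $\bar v*\{e_N\}\supseteq v$. So $v$ and $q$ are compatible.
\end{proof}

\section{Preservation of $\lambda$ and the cardinals above it.}\label{chain}

The extra information in the following lemma is for use in Proposition \ref{antichain}.

\begin{lemma}\label{amalgam}
Suppose $p_i\in\Pbb$ and $i\le\xi_i<\lambda$ for each $i<\lambda$. Then there are $i<j$ and $r\le p_i,p_j$ such that $r$ contains the prongs $\id,h:a\to c$ of a fork and an arrow $e:c\to\top$, with
\[
\xi_i=e(\rho)<e(h(\rho))=\xi_j\quad\text{for some }\rho<\theta_a .
\]
\end{lemma}

\begin{proof}
Choose $\kappa$-models $N_i$ containing $p_i$ and $\xi_i$. Let $x_i=N_i\cap\lambda$ and $e_i=e_{N_i}$, and let $s_i\in H_{\kappa^+}$ be $\bar p_i$ as computed using $N_i$.

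If $i$ has cofinality $\kappa^+$ then $x_i\cap i$ is bounded in $i$. By Fodor's lemma there is some $\mu<\lambda$ such that $x_i\cap i\subseteq\mu$ for stationarily many $i$. For these $i$ the triple $(x_i\cap i,\,s_i,\,e_i^{-1}(\xi_i))$ takes at most $\mu^\kappa\cdot2^\kappa<\lambda$ values. So it has a constant value $(R,s,\rho)$ on an unbounded set. Choose $i<j$ in this set with $x_i\subseteq j$, and let $a$ be the greatest level of $s$.

Now $x_i$ and $x_j$ both have order type $\theta_a$, and $R$ is an initial segment of each. The set $x_i\setminus R$ contains $\xi_i$ and lies entirely below $x_j\setminus R$. Let $e:\theta\to x_i\cup x_j$ be the increasing enumeration. Then $e^{-1}\circ e_i=\id$ and $h=e^{-1}\circ e_j$ form an amalgamation pair, with $\sigma=\otp(R)$.

Let $c$ be the level of width $\theta$ whose incoming arrows are $\id,h:a\to c$ and their composites with the arrows into $a$. This is a fork over $a$. By Lemma \ref{stack},
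\[
r=(s*\{\id,h\})*\{e\}
\]
is a condition. It contains $s$, $e_i$ and $e_j$ and is closed under composition. So it contains $s*\{e_i\}\supseteq p_i$ and $s*\{e_j\}\supseteq p_j$. Finally, $e(\rho)=\xi_i<j\le\xi_j=e(h(\rho))$.
\end{proof}

\begin{proposition}\label{cc}
$\Pbb$ has the $\lambda$-chain condition.
\end{proposition}

\begin{proof}
Apply Lemma \ref{amalgam} with $\xi_i=i$.
\end{proof}

\section{Preservation of small cardinals.}\label{closure}

\begin{lemma}\label{union}
The union of a nonempty $\subseteq$-directed family of systems is a system. Hence $\Pbb$ is ${<}\nu$-directed closed.
\end{lemma}

\begin{proof}
Any finitely many levels and arrows of the union occur together in one member of the family. This gives (S1) and (S2). If $c$ is not a fork with both prongs in the union, then every member in which $c$ occurs is directed at $c$, and hence so is the union. The last assertion follows as $\nu$ is regular.
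\end{proof}

The case $\nu=\kappa^+$ is a version of Velleman's closed forcing. We include it only for the sake of Corollary \ref{allcardinals}.

\begin{proposition}\label{closedproper}
If $\nu=\kappa^+$ then $\Pbb$ is $\kappa^+$-proper.
\end{proposition}

\begin{proof}
Start with $p_0$ and a $\kappa$-model $N_0$ containing $p_0$ and any given $x$. By closure, choose $p_{n+1}\le p_n$ extending a member of each dense set in $N_n$. Then choose a $\kappa$-model $N_{n+1}\supseteq N_n\cup\{p_{n+1}\}$. By elementarity those members can be found in $N_{n+1}$, so $\bigcup_{n<\omega}p_n$ is generic for $\bigcup_{n<\omega}N_n$.
\end{proof}

\section{Showing that the generic is a simplified morass.}\label{morass}

Assume that $\nu$ is as in Proposition \ref{isproper} or Proposition \ref{closedproper}, so that $\kappa^+$ remains regular. Let $G$ be $\Pbb$-generic and let $\Gamma=\bigcup G$. Levels and arrows are still those of the ground model. By the proof of Lemma \ref{union}, $\Gamma$ is a system.

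Given $p\in\Pbb$, $\theta<\kappa^+$ and $\xi<\lambda$, take a $\kappa$-model $N$ containing all three. The extension $\bar p*\{e_N\}$ of $p$ has a lower level of width greater than $\theta$, and an arrow into $\top$ with $\xi$ in its range. So, by genericity, the lower levels of $\Gamma$ have widths unbounded in $\kappa^+$, and the ranges of its arrows into $\top$ cover $\lambda$.

We may therefore enumerate $L(\Gamma)$ increasingly as $\langle a_\alpha:\alpha\le\kappa^+\rangle$, with $a_{\kappa^+}=\top$. Let $\theta_\alpha$ be the width of $a_\alpha$, let $\F_{\alpha\alpha}=\{\id\}$, and for $\alpha<\beta$ let $\F_{\alpha\beta}$ be the set of maps in $\Gamma(a_\alpha,a_\beta)$.

\begin{lemma}\label{axioms}
This structure satisfies \textup{(M1)--(M5)}.
\end{lemma}

\begin{proof}
(M1) holds because a lower level has at most $\kappa$ incoming arrows. (M2) is (S2), and we have just checked (M5).

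If $a_\beta$ is a fork with both prongs in $\Gamma$, then $\beta$ is a successor $\alpha+1$ and $\F_{\alpha\beta}$ is an amalgamation pair. Otherwise $\Gamma$ is directed at $a_\beta$. For limit $\beta$ this is (M4). For $\beta=\alpha+1$ it makes $\F_{\alpha\beta}$ a singleton, since the arrows from $a_\alpha$ to $a_\beta$ are $\preceq_\Gamma$-maximal. This proves (M3).
\end{proof}

The next lemma is Velleman's \cite[Lemma 3.2]{Velleman}. We prove it because we need it before knowing (M6).

\begin{lemma}\label{coherence}
If $f,g\in\F_{\alpha\beta}$ and $f(\tau)=g(\tau')$, then $\tau=\tau'$ and $f\on\tau=g\on\tau$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, the case $\beta=\alpha$ being trivial. By (M2)--(M4), write $f=k\circ f'$ and $g=l\circ g'$, where $\alpha\le\gamma<\beta$, $f',g'\in\F_{\alpha\gamma}$, and either $k=l$ or $\{k,l\}$ is an amalgamation pair. The ranges of an amalgamation pair meet only in the initial segment $\sigma$ on which both maps are the identity. So in either case $f'(\tau)=g'(\tau')$, and $k$ and $l$ agree below this ordinal. Now apply the inductive hypothesis to $f'$ and $g'$.
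\end{proof}

\begin{proposition}\label{ismorass}
In $V[G]$ we have $\lambda=\kappa^{++}$. Hence the structure is a $(\kappa^+,1)$-simplified morass.
\end{proposition}

\begin{proof}
Fix $\xi<\lambda$. By (M4) and (M5), $\xi$ is the union of the sets $\xi\cap\rge(f)$, for those $f\in\bigcup_{\alpha<\kappa^+}\F_{\alpha\kappa^+}$ with $\xi\in\rge(f)$. Each such set has size at most $\kappa$, and by Lemma \ref{coherence} there is at most one for each $\alpha$. So $|\xi|\le\kappa^+$, while $\lambda$ remains a cardinal by Proposition \ref{cc}.
\end{proof}

For $\xi<\lambda$ and $\alpha<\kappa^+$, let $\pi_\alpha(\xi)$ be the ordinal sent to $\xi$ by a member of $\F_{\alpha\kappa^+}$, if there is one. It is unique by Lemma \ref{coherence}.

\begin{definition}[\cite{SVV}, in the form used in \cite{Morgan}]
The morass has the \emph{$\kappa^{++}$-antichain property} if every $X\subseteq\kappa^{++}$ of size $\kappa^{++}$ has members $\tau<\xi$ such that $\pi_\alpha(\tau)\le\pi_\alpha(\xi)$ whenever both are defined.
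\end{definition}

\begin{proposition}\label{antichain}
The generic morass has the $\kappa^{++}$-antichain property.
\end{proposition}

\begin{proof}
Suppose $p$ forces that $\dot X$ is unbounded in $\lambda$. For $i<\lambda$ choose $p_i\le p$ and $\xi_i\ge i$ with $p_i\Vdash\xi_i\in\dot X$, and apply Lemma \ref{amalgam}. It suffices to show that $\tau=\xi_i$ and $\xi=\xi_j$ are as required whenever $r\in G$. In that case $a=a_\beta$ and $c=a_{\beta+1}$ for some $\beta$.

If $\alpha>\beta$, then $e$ factors through some $f\in\F_{\alpha\kappa^+}$. The range of $f$ contains both $\tau$ and $\xi$, so $\pi_\alpha(\tau)<\pi_\alpha(\xi)$.

Now let $\alpha\le\beta$, with $\pi_\alpha(\tau)$ and $\pi_\alpha(\xi)$ defined. The arrows $e\circ\id$ and $e\circ h$ show that $\pi_\beta(\tau)=\pi_\beta(\xi)=\rho$. Factoring the maps which witness $\pi_\alpha(\tau)$ and $\pi_\alpha(\xi)$ through level $\beta$, we find that each of these ordinals is sent to $\rho$ by a member of $\F_{\alpha\beta}$. They are equal by Lemma \ref{coherence}.
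\end{proof}

\section{Summary of results.}\label{summary}

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal, and let $\lambda>2^\kappa$ be regular with $\mu^\kappa<\lambda$ for all $\mu<\lambda$. Let $\nu$ be an infinite regular cardinal such that either $\nu\le\kappa=\kappa^{<\nu}$ or $\nu=\kappa^+$.

Then $\Pbb_\nu$, whose conditions are sets of fewer than $\nu$ arrows, is ${<}\nu$-directed closed, $\kappa^+$-proper and $\lambda$-cc. It preserves $\kappa^+$ and all cardinals and cofinalities which are at most $\nu$ or at least $\lambda$. It collapses every cardinal strictly between $\kappa^+$ and $\lambda$, and it adds a $(\kappa^+,1)$-simplified morass with the $\kappa^{++}$-antichain property.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{cover} and \ref{union} with Propositions \ref{isproper}, \ref{cc}, \ref{closedproper}, \ref{ismorass} and \ref{antichain}.
\end{proof}

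\begin{corollary}
For an infinite cardinal $\kappa$ and a regular $\lambda>2^\kappa$, the following are equivalent.
\begin{enumerate}
\item $\mu^\kappa<\lambda$ for all $\mu<\lambda$.
\item Some $\kappa^+$-proper, $\lambda$-cc forcing collapses the cardinals strictly between $\kappa^+$ and $\lambda$ and adds a $(\kappa^+,1)$-simplified morass with the $\kappa^{++}$-antichain property.
\end{enumerate}
When they hold, the conditions can be taken to have size less than $\kappa$. If $\kappa^{<\kappa}=\kappa$, the forcing can at the same time be taken to be ${<}\kappa$-directed closed.
\end{corollary}

\begin{proof}
Proposition \ref{necessary} shows that (2) implies (1). For the rest, apply Theorem \ref{main} with $\nu=\kappa$ if $\kappa^{<\kappa}=\kappa$, and with $\nu=\omega$ otherwise.
\end{proof}

\begin{corollary}\label{allcardinals}
If $2^\kappa=\kappa^+$, then a $(\kappa^+,1)$-simplified morass with the $\kappa^{++}$-antichain property can be added by a $\kappa^+$-proper, $\kappa^{++}$-cc forcing which preserves all cardinals and cofinalities. If also $\kappa^{<\kappa}=\kappa$, the conditions can be taken to have size less than $\kappa$.
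\end{corollary}

\begin{proof}
As $(\kappa^+)^\kappa=\kappa^+$, Theorem \ref{main} applies with $\lambda=\kappa^{++}$. Take $\nu=\kappa$ if $\kappa^{<\kappa}=\kappa$, and $\nu=\kappa^+$ otherwise.
\end{proof}

\begin{remark}
When $\kappa^{<\kappa}>\kappa$, a case to which the properness argument of \cite{Morgan} does not apply, we get small conditions from $\nu=\omega$ and the preservation of all cardinals up to $\kappa$ from $\nu=\kappa^+$. We do not claim that both can then be had at once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} Asper\'o, D., and Mota, M.~A., \emph{Forcing consequences of PFA together with the continuum large}, Transactions of the American Mathematical Society \textbf{367} (2015), pp.~6103--6129.

\bibitem{Koszmider} Koszmider, P., \emph{On constructions with 2-cardinals}, Archive for Mathematical Logic \textbf{56} (2017), pp.~849--876.

\bibitem{Mitchell1} Mitchell, W., \emph{Adding closed unbounded subsets of $\omega_2$ with finite forcing}, Notre Dame Journal of Formal Logic \textbf{46} (2005), pp.~357--371.

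\bibitem{Mitchell2} Mitchell, W., \emph{$I[\omega_2]$ can be the nonstationary ideal on $\mathrm{Cof}(\omega_1)$}, Transactions of the American Mathematical Society \textbf{361} (2009), pp.~561--601.

\bibitem{Miyamoto1} Miyamoto, T., \emph{Forcing a morass with finite side conditions}, RIMS K\^oky\^uroku \textbf{2042} (2017).

\bibitem{Miyamoto2} Miyamoto, T., \emph{Forcing a club by a generalized fast function}, Journal of the Nanzan Academic Society, Humanities and Natural Sciences \textbf{23} (2022), pp.~183--191.

\bibitem{Miyamoto3} Miyamoto, T., \emph{A simplified morass using partially frozen finite conditions}, Journal of the Nanzan Academic Society, Humanities and Natural Sciences \textbf{27} (2024), pp.~265--271.

\bibitem{Morgan} Morgan, C., \emph{Mitchell-style forcing, with small working parts and collections of models as side conditions, and gap-one simplified morasses}, arXiv:1411.6129 (2014). Journal version: \emph{Mitchell-inspired forcing, with small working parts and collections of models of uniform size as side conditions, and gap-one simplified morasses}, Journal of Symbolic Logic (2020), doi:10.1017/jsl.2020.6.

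\bibitem{SVV} Shelah, S., V\"a\"an\"anen, J., and Veli\v ckovi\'c, B., \emph{Positional strategies in long Ehrenfeucht--Fra\"iss\'e games}, arXiv:1308.0156 (2013).

\bibitem{Todorcevic} Todorcevic, S., \emph{Directed sets and cofinal types}, Transactions of the American Mathematical Society \textbf{290} (1985), pp.~711--723.

\bibitem{Velleman} Velleman, D., \emph{Simplified morasses}, Journal of Symbolic Logic \textbf{49} (1984), pp.~257--271.

\end{thebibliography}
\end{document}
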